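\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\begin{center}
{\Large\textbf{Unitary 4-point correlators from\\[4pt] two-charge geometries of arbitrary shape}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the correlator of two Ramond-Ramond ground states and two marginal scalars in the supergravity regime of the D1D5 CFT. We assume neither that the heavy state is close to maximal spin nor that the wave equation separates. For every smooth two-charge geometry invariant under rotations of the compact directions, we prove that the correlator is a discrete sum of oscillations with non-negative coefficients. It therefore comes back arbitrarily close to its initial value at arbitrarily late times. When the throat is deep, we bound the difference from the massless BTZ result uniformly in the shape of the profile, and we bound the late time average from below. For the multi-mode circular states, whose correlator was known at quadratic order in the amplitudes, we give an expansion that converges at any amplitude and find the exact twist gap of the normal modes. For a family with infinitely many modes we obtain all frequencies and coefficients in closed form.
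\end{abstract}

\section{Introduction}

A two-point function in a black hole background decays at late times, while in a unitary theory with a discrete spectrum it must keep oscillating~\cite{Maldacena}. The Ramond-Ramond (RR) ground states of the D1D5 CFT allow one to ask whether classical microstate geometries already remove this conflict. Their gravity duals are known and are labelled by a closed curve, the profile~\cite{LM,LMM,KST}. At the orbifold point the two-point function of a light operator can be computed in any of these states~\cite{BKS,BCCS}. At strong coupling the same heavy-heavy-light-light (HHLL) correlator requires solving a wave equation that in general does not separate.

Bombini, Galliani, Giusto, Moscato and Russo~\cite{BGGMR}, building on~\cite{GGR}, considered the states
\begin{equation}\label{eq:ens}
(|\!++\rangle_1)^{N^{(++)}_1}\prod_k(|00\rangle_k)^{N_k^{(0)}}\,,\qquad
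\frac{N_1^{(++)}}{N}=\frac{a^2}{a_0^2}\,,\quad \frac{kN_k^{(0)}}{N}=\frac{b_k^2}{2a_0^2}\,,
\end{equation}
with $a_0^2=a^2+\frac12\sum_kb_k^2$ and $c=6N$. They obtained the correlator at order $b_k^2$. When only $b_1$ is non-zero they obtained it exactly, found that it does not decay, and argued that it tends to the massless BTZ correlator as $a\to0$.

Later analytic work has concentrated on other backgrounds where the problem reduces to an ordinary differential equation. These include separable superstrata~\cite{BTWW,RS,BG,BHMW} and solutions of a three-dimensional truncation, which also generate correlators of multi-particle operators~\cite{CGHR,AGR,GG}. Non-separable examples have been studied numerically~\cite{DSC,Brick}. We are not aware of an analytic result at finite amplitude for general $b_k$, or for a general profile.

A capped throat has long been expected to give a discrete spectrum~\cite{LM}, but smoothness alone does not prove this. The generator of time translations becomes null on the supertube, where it traps waves of arbitrarily short wavelength at bounded frequency~\cite{ERS,Keir}. The usual compactness argument then fails, and a continuous spectrum has to be excluded in another way. We do so by showing that, for any profile, the trapped waves are governed by the same Coulomb problem.

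We obtain the following results.

(i) For every smooth profile without self-intersections, the correlator is a sum of oscillations with non-negative weights and frequencies above the unitarity bound (see~\eqref{eq:main}). It obeys an exact sum rule and never decays (see~\eqref{eq:sumrule} and~\eqref{eq:recur}). This includes states with no angular momentum.

(ii) For a profile of radius $d$, the response at non-real frequency differs from that of massless BTZ by $O(d^2/a_0^2)$, uniformly in the shape. For small $d/a_0$ the late time mean square is bounded below by the inverse of an explicit integral (see~\eqref{eq:btzbound} and~\eqref{eq:plateau}).

(iii) For the states~\eqref{eq:ens} the correlator is given by an explicit expansion that converges geometrically for all values of the $b_k$ (see~\eqref{eq:born}). The twist gap of the normal modes is~\eqref{eq:gap}.

(iv) For $b_k=b\,q^{k-1}$ all frequencies and weights are found in closed form (see~\eqref{eq:closed}). The exact correlator of~\cite{BGGMR} is the case $q=0$.

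Section~\ref{sec:states} describes the backgrounds, and Section~\ref{sec:strong} derives the correlators. Section~\ref{sec:cft} compares them with the Virasoro block of the identity, and Section~\ref{sec:late} treats late times. Section~\ref{sec:out} discusses the limits of the analysis. Two appendices contain the asymptotic estimates and the study of the trapped waves.

\section{RR ground states and their geometries}
\label{sec:states}

We consider the ground states that are invariant under rotations of the four compact directions. Their profile is a $2\pi$-periodic function $g(\xi)=(F(\xi),f(\xi))\in\mathbb R^4\times\mathbb R$. Throughout, $g$ is smooth, $F'$ never vanishes, and the curve $\Gamma$ traced by $F$ does not intersect itself. These are the usual conditions for a smooth geometry~\cite{LMM,KST}, and we make no other assumption. With the notation
\begin{equation}
[X](x)=\int_0^{2\pi}\frac{d\xi}{2\pi}\,\frac{X(\xi)}{|x-F(\xi)|^2}\,,\qquad x\in\mathbb R^4\,,
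\end{equation}
the six-dimensional Einstein metric in the decoupling limit is
\begin{equation}\label{eq:metric}
\begin{gathered}
R^{-1}ds_6^2=U^{-1/2}\left[-(d\tau+A)^2+(d\sigma+B)^2\right]+U^{1/2}\,dx\cdot dx\,,\\
Z=[1]\,,\qquad U=Z\,[|g'|^2]-[f']^2\,,\qquad A=[F'_i]\,dx^i\,,\qquad dB=*_4\,dA\,.
\end{gathered}
\end{equation}
Here $R$ is the radius of the CFT circle and $\sigma\sim\sigma+2\pi$. The average of $|g'|^2$ is $a_0^2=Q_1Q_5/R^2$. We will often use the positive function
\begin{equation}\label{eq:mu}
\mu\equiv U-|A|^2=\frac12\int\frac{d\xi_1d\xi_2}{(2\pi)^2}\,\frac{|g'(\xi_1)-g'(\xi_2)|^2}{|x-F(\xi_1)|^2\,|x-F(\xi_2)|^2}>0\,.
\end{equation}

Two asymptotic forms are derived in Appendix~\ref{app:asy}. Let $\rho$ be the distance from $\Gamma$ and $s$ the arc length along it. As $\rho\to0$,
\begin{equation}\label{eq:near}
\begin{gathered}
A=\frac{ds}{2\rho}+O(\rho^{-1/2})\,,\qquad B=B_0+O(\rho^{-1/2})\,,\qquad U=\frac1{4\rho^2}+O(\rho^{-3/2})\,,\\
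\mu=O(\rho^{-1})\,,\qquad \rho\,|\nabla\log Z|\to1\,,
\end{gathered}
\end{equation}
in a suitable gauge, with $B_0$ a unit Dirac monopole in the three normal directions. Next, let $\Gamma$ lie in the ball $|x|\le d$. For $|x|\ge2d$ we use the gauge $x\cdot B=0$, and
\begin{equation}\label{eq:far}
U=\frac{a_0^2}{|x|^4}\left[1+\frac{x_0\cdot x}{|x|^2}+O\Big(\frac{d^2}{|x|^2}\Big)\right],\qquad
|A|+|B|+|x||\nabla B|=O\Big(\frac{a_0d}{|x|^3}\Big)\,,
\end{equation}
where $x_0$ is a constant vector with $|x_0|\le4d$. The constants implicit in~\eqref{eq:far} do not depend on the profile.

The states~\eqref{eq:ens} have $F=a(\cos\xi,\sin\xi,0,0)$ and $f'=-\sum_kb_k\cos k\xi$. In the coordinates $x_1+ix_2=\sqrt{r^2+a^2}\sin\theta\,e^{i\phi}$, $x_3+ix_4=r\cos\theta\,e^{i\psi}$, define
\begin{equation}
\Sigma=r^2+a^2\cos^2\theta\,,\qquad \zeta=\frac{a\sin\theta\,e^{i\phi}}{\sqrt{r^2+a^2}}\,.
\end{equation}
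Then $\Sigma/|x-F|^2=(1-|\zeta|^2)/|e^{i\xi}-\zeta|^2$ is the Poisson kernel of the unit disk, so $\Sigma\,[e^{ik\xi}]=\zeta^k$ for $k\geq0$. This gives $Z=1/\Sigma$, $A=a^2\sin^2\theta\,d\phi/\Sigma$, $B=-a^2\cos^2\theta\,d\psi/\Sigma$ and
\begin{equation}\label{eq:W}
U=\frac{a^2}{\Sigma^2}\Big[1+(1-|\zeta|^2)W\Big]\,,\qquad
W(\zeta)=\frac1{2a^2}\sum_{p\ge1}\Big|\sum_{k\ge p}b_k\,\zeta^{k-p}\Big|^2\,.
\end{equation}
We write $\alpha=a^2/a_0^2$ and $w_0=W(0)=1/\alpha-1$. The function $W$ is constant when only $b_1$ is present.

The light operator $O_L$ is the marginal scalar of~\cite{BGGMR}. We work on the cylinder and study
\begin{equation}
\cC(\tau,\sigma)=\langle O_H|\,O_L(\tau,\sigma)\,\bar O_L(0,0)\,|O_H\rangle\,,
\end{equation}
normalized so that in the vacuum $\cC=\sum_{h,\bar h\ge1}h\bar h\,e^{-i(h+\bar h)\tau+i(h-\bar h)\sigma}$.

\section{The correlator at strong coupling}
\label{sec:strong}

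\subsection{The wave equation}

It is shown in Appendix B of~\cite{BGGMR} that, in any background~\eqref{eq:metric}, the field dual to $O_L$ obeys $\square_6\Phi=0$. For $\Phi=e^{-i\omega\tau+il\sigma}u(x)$ this reads
\begin{equation}\label{eq:L}
L_\omega u\equiv-(\nabla+i\omega A-ilB)^2u-\lambda\,U u=0\,,\qquad \lambda\equiv\omega^2-l^2\,,\quad l\in\mathbb Z\,,
\end{equation}
where $u$ is a section of the monopole bundle of charge $l$ on $\mathbb R^4\setminus\Gamma$. Write $(v,u)=\int d^4x\,\bar vu$ and $\nabla_l=\nabla-ilB$. The form $(v,L_\omega u)$ is
\begin{equation}\label{eq:forms}
\begin{gathered}
Q_\omega(v,u)=K(v,u)-\omega\,S(v,u)-\omega^2(v,\mu u)\,,\\
K(v,u)=\int\left(\overline{\nabla_lv}\cdot\nabla_lu+l^2U\bar vu\right),\qquad
S(v,u)=i\int A\cdot\left(\bar v\,\nabla_lu-u\,\overline{\nabla_lv}\right).
\end{gathered}
\end{equation}
Let $\cH$ be the completion, in the norm $K$, of the smooth sections with compact support in $\mathbb R^4\setminus\Gamma$. Regularity in the interior means that $u$ belongs to $\cH$ near $\Gamma$. Fields that are smooth in six dimensions have this property: they are bounded and have finite energy, and cutting them off at $\rho=\epsilon$ changes the energy by $O(\epsilon)$.

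For any real connection $D$ one has $|Du|\ge|\nabla|u||$. Expanding $\int\big|\nabla|u|-\frac12|u|\nabla\log h\big|^2\ge0$ for the harmonic functions $h=|x|^{-2}$ and $h=Z$ gives the Hardy inequalities
\begin{equation}\label{eq:hardy}
\int|Du|^2\ge\int\frac{|u|^2}{|x|^2}\,,\qquad \int|Du|^2\ge\frac14\int|\nabla\log Z|^2|u|^2\,.
\end{equation}
Together with~\eqref{eq:near} they show that $K$ controls $\int|u|^2/\rho^2$ on all of $\mathbb R^4$. The first one also shows that a source $\cJ$ has norm at most $\||x|\cJ\|_{L^2}$ in the dual of $\cH$.

The regular solution that tends to $1$ at infinity has the expansion (Appendix~\ref{app:asy})
\begin{equation}\label{eq:resp}
u=1+\frac{a_0^2}{|x|^2}\left[\frac\lambda4\log\frac{|x|^2}{a_0^2}+2\,\cR(\omega,l)\right]+O\Big(\frac{\log|x|}{|x|^3}\Big)\,.
\end{equation}
As in~\cite{BGGMR}, the holographic correlator is the Fourier transform of the response $\cR$. At Euclidean time $\tau_e>0$,
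\begin{equation}\label{eq:FT}
\cC(-i\tau_e,\sigma)=\sum_l e^{il\sigma}\int\frac{d\nu}{2\pi}\,e^{-i\nu\tau_e}\,\cR(i\nu,l)\,.
\end{equation}
Terms in $\cR$ that are polynomial in $\omega$ are supported at $\tau_e=0$ and drop out.

We will see that $L_\omega$ has an inverse $G(\omega)$ on $\cH$ for all non-real $\omega$. Take a trial function $\chi_\omega$ that is regular in the interior and has the form~\eqref{eq:resp} with some coefficient $\cR_\chi$, and set $\cJ_\omega=L_\omega\chi_\omega$. The exact solution is $\chi_\omega+v$, with $v=-G\cJ_\omega\simeq2a_0^2(\cR-\cR_\chi)/|x|^2$. In Green's identity for $\chi_{\bar\omega}$ and $v$, the only boundary term is the flux of $\nabla v$ at infinity. Hence
\begin{equation}\label{eq:var}
8\pi^2a_0^2\,(\cR-\cR_\chi)=\big(\cJ_{\bar\omega},G(\omega)\cJ_\omega\big)-\big(\chi_{\bar\omega},\cJ_\omega\big)\,.
\end{equation}
We use this identity below with three different trial functions.

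\subsection{Spectral decomposition for a generic profile}
\label{sec:generic}

Since $\rho|A|$ is bounded, $S$ defines a bounded self-adjoint operator on $\cH$. Since $\rho^2\mu$ tends to zero both at $\Gamma$ and at infinity, Rellich's theorem shows that $M=\sqrt\mu$ is a compact operator from $\cH$ to $L^2$. We make the problem linear in $\omega$ in the standard way, by introducing the bounded self-adjoint operator
\begin{equation}
T=\begin{pmatrix}S&M^\dagger\\ M&0\end{pmatrix}\quad\text{on}\quad\cH\oplus L^2\,.
\end{equation}
Eliminating the second component from $1-\omega T$ gives $1-\omega S-\omega^2M^\dagger M$, which represents $Q_\omega$. Thus $G(\omega)$ is the upper left block of $(1-\omega T)^{-1}$. It exists for non-real $\omega$, and for every profile
\begin{equation}\label{eq:Gbound}
\|G(\omega)\|\le\sup_{t\in\mathbb R}\frac{1}{|1-\omega t|}=\frac{|\omega|}{|\mathrm{Im}\,\omega|}\,.
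\end{equation}

The operator $S$ is not compact, because of the waves trapped at the supertube. In Appendix~\ref{app:ess} we prove that its essential spectrum is contained in
\begin{equation}\label{eq:ess}
\mathcal E_l=\{0\}\cup\Big\{\pm\frac1{|l|+2k}\;:\;k=1,2,\dots\Big\}\,.
\end{equation}
As $T$ is a compact perturbation of $S\oplus0$, Weyl's theorem gives the same inclusion for $T$. The rest of the spectrum consists of isolated eigenvalues, so the whole spectrum is countable. A countable set cannot carry a continuous measure, and therefore $T$ has an orthonormal basis of eigenvectors.

Vectors in the kernel of $T$ have vanishing first component, because $\mu>0$. The other eigenvectors are $(u_n,\omega_nMu_n)$, with eigenvalue $1/\omega_n$, where
\begin{equation}\label{eq:norm}
L_{\omega_n}u_n=0\,,\qquad K(u_n,u_n)+\omega_n^2(u_n,\mu u_n)=-\omega\,\partial_\omega Q_\omega(u_n,u_n)\big|_{\omega_n}=1\,.
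\end{equation}
It follows that
\begin{equation}\label{eq:Gsum}
G(\omega)\cJ=\sum_n\frac{u_n\,(u_n,\cJ)}{1-\omega/\omega_n}\,,\qquad \sum_n|(u_n,\cJ)|^2=(\cJ,G(0)\cJ)\le\||x|\cJ\|^2_{L^2}\,.
\end{equation}
The equation $Q_{\omega_n}(u_n,u_n)=0$ says that $(\omega_n^2-l^2)\int U|u_n|^2=\int|(\nabla_l+i\omega_nA)u_n|^2$. The right hand side is positive by~\eqref{eq:hardy}, so $|\omega_n|>|l|$. At infinity $u_n\simeq\beta_n/|x|^2$ for a constant $\beta_n$.

Now let $\vartheta$ be a cutoff that vanishes for $|x|<2d$ and equals $1$ for $|x|>3d$, and choose
\begin{equation}
\chi_\omega=\vartheta\,\Big(1+\frac{\lambda a_0^2}{4|x|^2}\log\frac{|x|^2}{a_0^2}\Big)\,.
\end{equation}
Then $\cJ_\omega$ is a polynomial of degree four in $(\omega,l)$ whose coefficients decay like $|x|^{-5}$. The functions $P_n(\omega)=(u_n,\cJ_\omega)$ are polynomials in $\omega$. By~\eqref{eq:Gsum},
\begin{equation}\label{eq:Pn}
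|P_n(\omega)|\le\epsilon_{l,n}\,(1+|\omega|+|l|)^4\,,\qquad \sup_l\sum_n\epsilon_{l,n}^2<\infty\,.
\end{equation}
Green's identity gives $P_n(\omega_n)=-4\pi^2\bar\beta_n$, and~\eqref{eq:var} becomes
\begin{equation}\label{eq:Rsum}
8\pi^2a_0^2\,\cR=\sum_n\frac{\overline{P_n(\bar\omega)}\,P_n(\omega)}{1-\omega/\omega_n}+\text{polynomial}\,.
\end{equation}
On the imaginary axis $|1-\omega/\omega_n|\ge1$. The series therefore converges as a tempered distribution and can be transformed term by term. Each term is a polynomial plus $16\pi^4\omega_n|\beta_n|^2/(\omega_n-\omega)$, and only the poles with $\omega_n>0$ contribute at $\tau_e>0$. Restoring the label $l$, we find
\begin{equation}\label{eq:main}
\cC(\tau,\sigma)=\sum_{l\in\mathbb Z}\ \sum_{\omega_{l,n}>|l|}c_{l,n}\,e^{-i\omega_{l,n}\tau+il\sigma}\,,\qquad
c_{l,n}=\frac{2\pi^2}{a_0^2}\,\omega_{l,n}\,|\beta_{l,n}|^2\ \ge0\,.
\end{equation}
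By~\eqref{eq:Pn} and $\omega_{l,n}>|l|$, the double series converges absolutely for $\mathrm{Im}\,\tau<0$. At fixed $l$, the only possible finite accumulation points of the frequencies are the values $|l|+2k$ of global AdS$_3$.

\subsection{Convergent expansion for finite $b_k$'s}

For the states~\eqref{eq:ens} we can be more explicit. With the data~\eqref{eq:W}, the wave equation is
\begin{equation}
\frac1r\partial_r\big(r(r^2+a^2)\partial_r\Phi\big)+\Delta_{S^3}\Phi+\frac{a^2}{r^2}(\partial_\sigma+\partial_\psi)^2\Phi
=\frac{a^2}{r^2+a^2}\Big[(\partial_\tau+\partial_\phi)^2-\lambda W\Big]\Phi\,.
\end{equation}
Set $(\eta_1,\eta_2)=(re^{i\sigma},\,a\cos\theta\,e^{i(\sigma-\psi)})/\sqrt{r^2+a^2}$. Then $(\zeta,\eta_1,\eta_2)$ lies on the unit $S^5$, and the AdS boundary is the circle $\zeta=\eta_2=0$. Substituting $\Phi=e^{-i\omega\tau}a^2\Psi/(r^2+a^2)$ gives
\begin{equation}\label{eq:S5}
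(\mathcal D-\lambda W)\Psi=0\,,\qquad \mathcal D=-\Delta_{S^5}+4-(\omega+i\partial_\phi)^2\,.
\end{equation}
Using $d^4x=\Sigma\,r\,dr\,d\Omega_3$, one also finds $Q_\omega(u,u)=\frac{a^2}{2\pi}\int_{S^5}\bar\Psi(\mathcal D-\lambda W)\Psi$.

We expand $\Psi$ in functions $X(\zeta)Y_j(\eta)/\sqrt\pi$. Here $Y_j$ is a harmonic polynomial of degree $2j=|l|,|l|+2,\dots$ and $\sigma$-momentum $l$, normalized on the unit $S^3$. Of the $2j+1$ such polynomials we need only the $\psi$-independent one. The others vanish on the boundary circle, where this one has $|Y_j|^2=(2j+1)/(2\pi^2)$. On $X$ the operator and the scalar product are
\begin{equation}\label{eq:Dj}
\begin{gathered}
\mathcal D=-4\partial\bar\partial+(2\zeta\partial+2j+2-\omega)(2\bar\zeta\bar\partial+2j+2+\omega)\,,\\
\langle X,X'\rangle=\int_{|\zeta|<1}\frac{d^2\zeta}{\pi}\,(1-|\zeta|^2)^{2j+1}\bar XX'\,,
\end{gathered}
\end{equation}
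with $\partial=\partial_\zeta$ and $d^2\zeta$ the Euclidean area element. An orthonormal eigenbasis is given by the disk polynomials~\cite{DLMF}. For integers $p\ge\bar p\ge0$ they are
\begin{equation}\label{eq:e}
e^{\,j}_{p\bar p}(\zeta)=\sqrt{E\,\frac{\bar p!\,(p+2j+1)!}{p!\,(\bar p+2j+1)!}}\ \zeta^{p-\bar p}\,P_{\bar p}^{(2j+1,\,p-\bar p)}(2|\zeta|^2-1)\,,
\end{equation}
where $P$ is a Jacobi polynomial and $E$ is defined below, and $e^{\,j}_{\bar pp}$ is the complex conjugate. They satisfy
\begin{gather}
\mathcal D\,e^{\,j}_{p\bar p}=\big[E^2-(\omega-m)^2\big]e^{\,j}_{p\bar p}\,,\qquad E=2j+2+p+\bar p\,,\quad m=p-\bar p\,,\label{eq:eig}\\
\zeta\,e^{\,j}_{p\bar p}=\sqrt{\frac{(p+1)(p+2j+2)}{E(E+1)}}\;e^{\,j}_{p+1,\bar p}+\sqrt{\frac{\bar p\,(\bar p+2j+1)}{E(E-1)}}\;e^{\,j}_{p,\bar p-1}\,,\label{eq:rec}
\end{gather}
and $e^{\,j}_{p\bar p}(0)=(-1)^p\sqrt E\,\delta_{p\bar p}$. Equation~\eqref{eq:rec} and its conjugate give every matrix element of $W$. If finitely many $b_k$ are non-zero, $W$ shifts $(p,\bar p)$ by a bounded amount.

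As trial function in~\eqref{eq:var} we take the solution $\Psi_0$ for constant $W=w_0$. This is the hypergeometric solution of~\cite{BGGMR}, whose response is
\begin{equation}\label{eq:R0}
\cR_0=-\frac{\alpha|l|}{4}-\frac\lambda8\left[H\Big(\frac{|l|+\gamma}{2}\Big)+H\Big(\frac{|l|-\gamma}{2}\Big)-1+\log\alpha\right],\qquad\gamma^2=\omega^2+\lambda w_0\,,
\end{equation}
with $H$ the harmonic number. Near the boundary circle $\Psi_0\simeq e^{il\sigma}/(|\zeta|^2+|\eta_2|^2)$, so $(\mathcal D-\lambda w_0)\Psi_0=4\pi^2\delta^4(\zeta,\eta_2)e^{il\sigma}$. Projecting on our basis,
\begin{equation}
\Psi_0=\sum_j\sqrt{32\pi^3(2j+1)}\;X_j\,\frac{Y_j}{\sqrt\pi}\,,\qquad
X_j=\sum_{p\ge0}\frac{(-1)^p\sqrt{2j+2p+2}}{(2j+2p+2)^2-\gamma^2}\;e^{\,j}_{pp}\,.
\end{equation}
The source in~\eqref{eq:var} corresponds to $-\lambda V\Psi_0$, with $V=W-w_0$.

It remains to invert $\mathcal D-\lambda W$. An expansion in powers of $b_k$ need not converge at large amplitude. We expand instead around a shifted constant background, an idea used for the Helmholtz equation in~\cite{OLV}. Let $w_+$ and $w_-$ be the maximum and minimum of $W$ on the closed disk, and define
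\begin{equation}
w_*=\frac{w_++w_-}2\,,\qquad G_*\,e^{\,j}_{p\bar p}=\frac{e^{\,j}_{p\bar p}}{E^2-(\omega-m)^2-\lambda w_*}\,.
\end{equation}
For $\omega=i\nu$, the eigenvalues~\eqref{eq:eig} have real part $E^2-m^2+\nu^2>l^2+\nu^2=-\lambda$. Hence $\|\lambda G_*\|\le1/(1+w_*)$ and
\begin{equation}\label{eq:ratio}
\|\lambda(W-w_*)G_*\|\le\kappa\equiv\frac{w_+-w_-}{2+w_++w_-}<1\,.
\end{equation}
The Neumann series thus converges. Its sum has finite energy, because the form $K$ is equivalent to $E^2-m^2$ and $(E^2-m^2)G_*$ is bounded. Equation~\eqref{eq:var} now gives
\begin{equation}\label{eq:born}
\cR=\cR_0+2\alpha\sum_{j}(2j+1)\left[\lambda\,\langle X_j,VX_j\rangle+\sum_{k=0}^\infty\lambda^{k+2}\Big\langle VX_j,\,G_*\big((W-w_*)G_*\big)^k\,VX_j\Big\rangle\right].
\end{equation}

The sums over $j$ converge as well. At imaginary frequency the maximum principle for the radial equation gives $|\Psi_0|\le1/(|\zeta|^2+|\eta_2|^2)$. Since $V=O(|\zeta|)$, both $|V|^{1/2}\Psi_0$ and $V\Psi_0$ are in $L^2(S^5)$, uniformly in $\nu$ and $l$. Dropping the terms with $k\ge k_0$ therefore causes an error of at most $C(\nu^2+l^2)\kappa^{k_0}$, where $C$ depends only on the state. So~\eqref{eq:born} determines the integrand of~\eqref{eq:FT} for any $b_k$ and any $a>0$.

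As a check, at order $b_k^2$ only $\cR_0$ and the first term in the bracket survive. In that term $\Psi_0$ does not depend on $(\theta,\phi,\psi)$, so $V$ can be averaged over these angles:
\begin{equation}
\frac{a^2}{r^2+a^2}\,V\ \longrightarrow\ \sum_k\frac{b_k^2}{2a^2}\sum_{p=2}^k\frac1p\Big(\frac{a^2}{r^2+a^2}\Big)^p\,.
\end{equation}
This is the source that produces the functions $\hat D_{pp22}$ with $p\geq2$ in~\cite{BGGMR}. The remaining terms of their result come from $\cR_0$.

\subsection{Exact computation for $b_k=b\,q^{k-1}$}

Define $\hat X=(1-|\zeta|^2)^{j+1}X$ and $\hat W=(1-|\zeta|^2)W$. For real $\omega$, an integration by parts turns~\eqref{eq:Dj} into
\begin{equation}\label{eq:hyp}
\langle X,(\mathcal D-\lambda W)X\rangle=\int\frac{d^2\zeta}\pi\left[|(\nabla+i\omega A)\hat X|^2+\frac{4j(j+1)-\omega^2-\lambda\hat W}{(1-|\zeta|^2)^2}\,|\hat X|^2\right],
\end{equation}
where $\nabla$ is the flat gradient on the disk and $A=|\zeta|^2d\phi/(1-|\zeta|^2)$. The field strength $dA=2\,d^2\zeta/(1-|\zeta|^2)^2$ is proportional to the hyperbolic area form. A M\"obius transformation of the disk, combined with a gauge transformation, therefore preserves~\eqref{eq:hyp} if $\hat W$ and $|\hat X|$ transform as scalars.

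For $b_k=b\,q^{k-1}$ with $0\le q<1$, the sums in~\eqref{eq:W} are geometric and give
\begin{equation}
\hat W=w\,(1-|\zeta'|^2)\,,\qquad\zeta'=\frac{\zeta-q}{1-q\zeta}\,,\qquad w=\frac{b^2}{2a^2(1-q^2)^2}\,,\qquad\alpha=\frac1{1+w(1-q^2)}\,.
\end{equation}
In the variable $\zeta'$ this is the problem with constant $W=w$, but the AdS boundary now sits at $\zeta'=-q$. The normal modes are the disk polynomials in $\zeta'$. Their frequencies solve
\begin{equation}\label{eq:disp}
E^2-(\omega-m)^2=w\,(\omega^2-l^2)\,,
\end{equation}
whose only positive root is
\begin{equation}\label{eq:freq}
\omega=\frac{m+\Delta}{1+w}\,,\qquad\Delta=\sqrt{(1+w)(E^2+wl^2)-wm^2}\,.
\end{equation}
For such a mode $-\partial_\omega Q_\omega=a^2\Delta/\pi$. Its boundary value is $|\beta|^2=a^4(2j+1)|X(0)|^2/(2\pi^3)$, with $|X(0)|=(1-q^2)^{j+1}|e^{\,j}_{p\bar p}(q)|$. Normalizing as in~\eqref{eq:norm} and using~\eqref{eq:main}, we obtain
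\begin{equation}\label{eq:closed}
\cC(\tau,\sigma)=\alpha\sum_{l\in\mathbb Z}e^{il\sigma}\!\!\sum_{2j=|l|,|l|+2,\dots}\!\!(2j+1)(1-q^2)^{2j+2}\sum_{p,\bar p\ge0}\frac{e^{\,j}_{p\bar p}(q)^2}{\Delta}\,\exp\Big[-i\,\frac{m+\Delta}{1+w}\,\tau\Big]\,.
\end{equation}

At $q=0$ only $p=\bar p$ contributes. The sum of $2j+1$ at fixed $E=|l|+2n$ is $n(n+|l|)$, so the frequency $\omega=\sqrt{\alpha(E^2+wl^2)}$ has weight $\alpha^2n(n+|l|)E/\omega$. This is the exact result of~\cite{BGGMR}. For $q>0$ the heavy state contains strands of every length. The frequencies then accumulate at $2j+2+2p$ as $\bar p\to\infty$, as allowed by~\eqref{eq:ess}.

\section{CFT interpretation of the spectrum}
\label{sec:cft}

Equation~\eqref{eq:main} has the form obtained by inserting a complete set of states between the two light operators. The conditions $c_{l,n}\ge0$ express reflection positivity, and $\omega_{l,n}>|l|$ is the Ramond sector bound $h,\bar h\ge c/24$. The Ward identity of~\cite{BGGMR} reads $\cC=\frac14(\partial_\sigma^2-\partial_\tau^2)\,\cC^{\rm fer}$ on the cylinder. The correlator $\cC^{\rm fer}$ of the chiral primaries therefore has the same expansion with weights $4c_{l,n}/(\omega_{l,n}^2-l^2)$, up to terms with $\omega=|l|$.

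The light-cone limit probes large $l$. There the Virasoro block of the identity~\cite{FKW}, with the Sugawara part removed as in~\cite{BGGMR}, predicts twists $\omega-l=2\alpha n$ with weights $\alpha^2nl$. This gives a test of~\eqref{eq:closed} at $q\neq0$. For $2j=l$ and $p=0$, the numbers
\begin{equation}
(1-q^2)^{l+2}\,\frac{e^{\,j}_{0\bar p}(q)^2}{E}=(1-q^2)^{l+2}\binom{l+1+\bar p}{\bar p}q^{2\bar p}
\end{equation}
form a probability distribution in $\bar p$. At large $l$ it concentrates at $\bar p\simeq lq^2/(1-q^2)$. At this value~\eqref{eq:disp} gives $\omega-l\to2\alpha$ and $E/\Delta\to\alpha$. The total weight is thus $\alpha^2l$ at twist $2\alpha$, as predicted for $n=1$.

The lowest twist in the spectrum can nevertheless be smaller than $2\alpha$. For any state~\eqref{eq:ens}, the normal modes of positive frequency satisfy
\begin{equation}\label{eq:gap}
\inf_{l,n}\,(\omega_{l,n}-|l|)=\frac2{1+\hat W_{\max}}\,,\qquad\hat W_{\max}=\max_{|\zeta|<1}\,(1-|\zeta|^2)W(\zeta)\,.
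\end{equation}
To prove the lower bound, insert the lowest Landau level inequality $\int d^2\zeta\,|(\nabla+i\omega A)\hat X|^2\ge\omega\int|\hat X|^2dA$ in~\eqref{eq:hyp}. That form vanishes on a normal mode, and $2j\ge|l|$, so
\begin{equation}
(|l|+2-\omega)(|l|+\omega)\le(\omega^2-l^2)\,\hat W_{\max}\,.
\end{equation}
Dividing by $\omega+|l|$ gives $\omega-|l|\ge2/(1+\hat W_{\max})$.

For the upper bound, move the maximum of $\hat W$ to $\zeta'=0$ by a M\"obius transformation, and use the trial function $e^{\,j}_{00}$ with $2j=|l|$. The form~\eqref{eq:hyp} then equals $4(|l|+1)-\lambda(1+\bar w_l)$. Here $\bar w_l$ is the average of $\hat W/(1-|\zeta'|^2)$ with weight $(1-|\zeta'|^2)^{|l|+1}$, which tends to $\hat W_{\max}$ as $|l|\to\infty$. If $Q_\omega$ takes a negative value at some $\omega>0$, then $T$ has an eigenvalue above $1/\omega$. So there is a mode with $\omega^2-l^2\le4(|l|+1)/(1+\bar w_l)$, and~\eqref{eq:gap} follows.

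Since $\hat W(0)=1/\alpha-1$, the gap equals $2\alpha$ exactly when $\hat W$ is largest at the origin. This holds for a single mode, where $\hat W=w_0(1-|\zeta|^{2k})$. It fails whenever $\sum_kb_kb_{k+1}\neq0$, because the gradient of $\hat W$ at the origin is then non-zero. For the family~\eqref{eq:closed} the gap is $2/(1+w)$, approached by the modes with $p=\bar p=0$ and $2j=|l|$. These modes do appear in the correlator, but their weight contains the factor $(1-q^2)^{|l|}$. It is exponentially small in the spin, so the light-cone OPE does not see them.

\section{Late time behaviour for a generic profile}
\label{sec:late}

We return to an arbitrary profile. We first show that the weights in~\eqref{eq:main} cannot all vanish. At $l=0$, since $\nabla\cdot A=0$, we have $L_\omega1=-\omega^2\mu$, and the solution~\eqref{eq:resp} is $u=1+\omega^2G(\omega)\mu$. We integrate the wave equation over a large ball. The logarithm in the flux of $\nabla u$ cancels the one in $\int\mu$, and what remains is
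\begin{equation}
8\pi^2a_0^2\,\cR(\omega,0)=\text{const}\cdot\omega^2+\omega^4\,(\mu,G(\omega)\mu)\,.
\end{equation}
Comparing residues gives $8\pi^2a_0^2\,c_{0,n}=\omega_n^5|(u_n,\mu)|^2$. Complex conjugation pairs $\omega_n$ with $-\omega_n$, so
\begin{equation}\label{eq:l0}
\cR(\omega,0)=\text{const}\cdot\omega^2+\sum_{\omega_n>0}\frac{2c_{0,n}\,\omega^4}{\omega_n^3(\omega_n^2-\omega^2)}\,.
\end{equation}
At $l=0$ the operator $G(0)$ is the free Green function $1/(4\pi^2|x-y|^2)$. The terms of order $\omega^4$ then give the sum rule
\begin{equation}\label{eq:sumrule}
\sum_{\omega_n>0}\frac{c_{0,n}}{\omega_n^5}=\frac1{64\pi^4a_0^2}\int d^4x\,d^4y\,\frac{\mu(x)\mu(y)}{|x-y|^2}>0\,.
\end{equation}
For the maximally spinning state, $c_{0,n}=n^2$, $\omega_n=2n$ and $\mu=a^2/[\Sigma(r^2+a^2)]$. The right hand side reduces to $\frac1{64}\int_0^\infty\frac{\log^2(1+t)}{t(1+t)}\,dt$, and both sides equal $\frac1{32}\sum_{n\geq1}n^{-3}$.

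Fix $\epsilon>0$ to smooth out the light-cone singularities. The series~\eqref{eq:main} for $\cC(\tau-i\epsilon,\sigma)$ converges absolutely, so it is uniformly approximated by finitely many terms. By Dirichlet's approximation theorem, the phases of these terms return simultaneously as close to $1$ as we wish. Hence there are times $\tau_k\to\infty$ with
\begin{equation}\label{eq:recur}
\sup_{\tau,\sigma}\big|\cC(\tau+\tau_k-i\epsilon,\sigma)-\cC(\tau-i\epsilon,\sigma)\big|\to0\,.
\end{equation}
In particular $\cC(\tau_k-i\epsilon,0)$ tends to the initial value $\cC(-i\epsilon,0)$, which is positive by~\eqref{eq:sumrule}. Since the weights are non-negative, the mean square also satisfies
\begin{equation}\label{eq:ms}
\overline{|\cC|^2}\equiv\lim_{t\to\infty}\frac1t\int_0^td\tau\int\frac{d\sigma}{2\pi}\,|\cC(\tau-i\epsilon,\sigma)|^2\ \ge\ \sum_{l,n}c_{l,n}^2\,e^{-2\epsilon\omega_{l,n}}>0\,.
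\end{equation}

\subsection{Comparison with the naive geometry}

The massless BTZ geometry has $U=a_0^2/|x|^4$ and $A=B=0$. Its correlator decays. The solution and the response are
\begin{equation}
u_{\rm BTZ}=zK_1(z)\,,\quad z=\frac{a_0\sqrt{-\lambda}}{|x|}\,,\qquad
\cR_{\rm BTZ}=-\frac\lambda8\Big[\log\Big(-\frac\lambda4\Big)+2\gamma_E-1\Big]\,,
\end{equation}
where $\mathrm{Re}\,z>0$ for non-real $\omega$. We claim that every profile with $d\le a_0$ obeys
\begin{equation}\label{eq:btzbound}
|\cR(\omega,l)-\cR_{\rm BTZ}(\omega,l)|\le C(\omega,l)\,\frac{d^2}{a_0^2}\,,\qquad\mathrm{Im}\,\omega\neq0\,,
\end{equation}
where $C$ is locally bounded in $\omega$ and independent of the profile.

Rescale $x$ so that $a_0=1$, and use $\chi_\omega=\vartheta\,u_{\rm BTZ}$ in~\eqref{eq:var}, with $\vartheta$ a fixed function of $|x|/d$. Where $\vartheta$ varies, $u_{\rm BTZ}$ is exponentially small in $1/d$. Together with~\eqref{eq:far} this gives $|\cJ_\omega|\le C_1d\,|x|^{-4}e^{-C_2/|x|}$, with positive constants that depend only on $\omega$ and $l$. Then $\||x|\cJ_\omega\|_{L^2}=O(d)$, and the first term of~\eqref{eq:var} is $O(d^2)$ by~\eqref{eq:Gbound}.

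In the second term, the part linear in $A$ and $B$ is the integral of $-i\nabla\cdot[(\omega A-lB)\chi_\omega^2]$. It vanishes because $x\cdot B=0$ and $x\cdot A=O(|x|^{-3})$. The part containing $x_0$ is odd in $x$ and also vanishes. All other contributions are $O(d^2)$, which proves~\eqref{eq:btzbound}. The power of $d$ cannot be improved: at $l=0$ and $a\to0$, equation~\eqref{eq:R0} gives $\cR_0-\cR_{\rm BTZ}\simeq a^2/(12a_0^2)$.

\subsection{A lower bound on the late time average}

For a deep throat we can make~\eqref{eq:ms} quantitative. We show that the modes with $l=0$ and $0<\omega_n<1/2$ carry a fixed total weight, and then we bound their number.

Take any sequence of profiles with $d/a_0\to0$. Divide~\eqref{eq:l0} by $\omega^2$ and differentiate with respect to $\omega^2$ at $\omega=i\nu$. By~\eqref{eq:btzbound} and Cauchy's formula, for all $\nu>0$,
\begin{equation}
\sum_{\omega_n>0}\frac{2c_{0,n}}{\omega_n(\omega_n^2+\nu^2)^2}\ \longrightarrow\ \frac1{8\nu^2}=\int_0^\infty\frac{\omega^2d\omega}{8}\,\frac2{\omega(\omega^2+\nu^2)^2}\,.
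\end{equation}
The weights are non-negative, so the continuity theorem for Stieltjes transforms applies. It shows that $\sum_{0<\omega_n<\Omega}c_{0,n}\to\Omega^3/24$, which is $1/192$ at $\Omega=1/2$. The sequence was arbitrary, so there is a universal $\delta_0>0$ such that
\begin{equation}\label{eq:weight}
\sum_{0<\omega_n<1/2}c_{0,n}\ge\frac1{200}\qquad\text{whenever }d<\delta_0\,a_0\,.
\end{equation}

The number $\mathcal N$ of these modes is the number of negative eigenvalues of $1-T/2$. Completing the square in the second component, it equals the maximal dimension of a subspace on which $Q_{1/2}$ is negative. Applying the second inequality in~\eqref{eq:hardy} to half of the kinetic term gives
\begin{equation}
2\,Q_{1/2}(u,u)\ge\int\Big|\Big(\nabla+\frac i2A\Big)u\Big|^2-\frac14\int\big(2U-|\nabla\log Z|^2\big)|u|^2\,.
\end{equation}
We now use the magnetic Cwikel-Lieb-Rozenblum inequality~\cite{Lieb,AHS}. For any real, locally square integrable $\mathcal A$ on $\mathbb R^4$, it bounds the number of negative eigenvalues of $-(\nabla+i\mathcal A)^2-v$ by a universal constant times $\int v_+^2$, where $v_+=\max(v,0)$. It applies because $A\sim1/\rho$ is locally square integrable. Thus $\mathcal N$ is at most a universal constant times
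\begin{equation}
\cV=\int d^4x\,\big(2U-|\nabla\log Z|^2\big)_+^2\,.
\end{equation}
The integrand vanishes near $\Gamma$ and near infinity, so $\cV$ is finite. Combining this count with~\eqref{eq:ms}, \eqref{eq:weight} and the Cauchy-Schwarz inequality, we conclude that
\begin{equation}\label{eq:plateau}
\overline{|\cC|^2}\ \ge\ \frac{c_*\,e^{-\epsilon}}{\cV}\qquad\text{whenever }d<\delta_0\,a_0\,,
\end{equation}
with a universal constant $c_*>0$.

For the states~\eqref{eq:ens} we have $d=a$ and $|\nabla\log Z|^2=4|x|^2/\Sigma^2$, so
\begin{equation}
\big(2U-|\nabla\log Z|^2\big)_+\le\frac{(2a^2-4|x|^2)_+}{\Sigma^2}+w_+\,\frac{2a^2}{\Sigma\,(r^2+a^2)}\,.
\end{equation}
Both fractions have finite $L^2$ norms that do not depend on $a$, and hence $\cV\le\text{const}\cdot(1+w_+)^2$. As $a\to0$ at fixed $b_k$, the root mean square of the correlator therefore stays above a constant times $a^2/a_0^2$.

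\section{Summary and outlook}
\label{sec:out}

The absence of late time decay found in~\cite{BGGMR} for a one-parameter family holds in all smooth geometries~\eqref{eq:metric}. It needs neither separability nor angular momentum. The same geometries approach the massless BTZ response uniformly as the throat deepens, and~\eqref{eq:plateau} limits how small the late time signal can become. For the states~\eqref{eq:ens}, the expansion~\eqref{eq:born} removes the restriction to small $b_k$, and~\eqref{eq:closed} solves a two-parameter family exactly.

These statements concern the correlator defined by linearized supergravity. They describe the CFT only at leading order in $1/N$ and for weakly curved backgrounds, and we have not estimated how interactions affect the long recurrence times in~\eqref{eq:recur}. For general $b_k$ our answer is a convergent series, not a closed form. We have not computed the constants $\delta_0$ and $c_*$, and we do not claim that~\eqref{eq:plateau} is sharp.

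It would be useful to expand~\eqref{eq:born} beyond quadratic order and to interpret the coefficients as multi-particle correlators, following~\cite{CGHR,AGR}. A harder problem is the extension to generic superstrata. There the momentum $l$ is not conserved, so the set~\eqref{eq:ess} has no direct analogue and our argument does not exclude a continuous spectrum.

\appendix

\section{Asymptotics of the background}
\label{app:asy}

\paragraph{Near the supertube.} Parametrize $\Gamma$ by arc length, with unit tangent $\hat t$, and write $x=F(s)+y$ with $y\perp\hat t$ and $|y|=\rho$. In these coordinates the flat metric is $ds^2+dy^2+O(\rho)$. For small $t$,
\begin{equation}
|x-F(s+t)|^2=(\rho^2+t^2)\big(1+O(\rho+|t|)\big)\,.
\end{equation}
The rest of the curve stays at a finite distance, because $\Gamma$ is embedded. Integrating over $t$ gives
\begin{equation}
A_i=\frac{\hat t_i}{2\rho}+O(|\log\rho|)\,,\qquad\partial_jA_i=-\frac{\hat t_i\,y_j}{2\rho^3}+O(\rho^{-1})\,.
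\end{equation}
The same formulas hold for $Z$, with $\hat t_i$ replaced by $d\xi/ds$. The numerator in~\eqref{eq:mu} is $O(t_1^2+t_2^2)$, so $\mu=O(\rho^{-1})$. Since $U=|A|^2+\mu$, this proves all of~\eqref{eq:near} except the statement on $B$.

The closed two-form $\Omega=dB-dB_0$ is $O(\rho^{-3/2})$. Its flux through small spheres linking $\Gamma$ therefore vanishes, so the two bundles are isomorphic. For the same reason $\Omega$ is closed as a distribution across $\Gamma$. Let $\vartheta$ be a cutoff equal to $1$ near $\Gamma$, and set $B_1=d^\dagger\Delta_{\rm H}^{-1}(\vartheta\Omega)$, with $\Delta_{\rm H}$ the Hodge Laplacian of $\mathbb R^4$. Then
\begin{equation}
|B_1(x)|\le C\int d^4x'\,\frac{\vartheta(x')\,\rho'^{-3/2}}{|x-x'|^3}=O(\rho^{-1/2})\,.
\end{equation}
The difference $\vartheta\Omega-dB_1=d^\dagger\Delta_{\rm H}^{-1}(d\vartheta\wedge\Omega)$ is smooth and closed in a solid tube around $\Gamma$, so it has a bounded primitive there. What is left of $B-B_0$ is a flat connection, which is gauge equivalent to a constant times $ds$. This completes~\eqref{eq:near}.

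\paragraph{Near infinity.} The estimates~\eqref{eq:far} for $U$ and $A$ follow by expanding $|x-F|^{-2}$. One uses that $g'$ has zero average and that the average of $|g'|$ is at most $a_0$. Each derivative of $A$ brings one more power of $1/|x|$. The estimates for $B$ then follow from $B_i(x)=-\int_1^\infty dt\,t\,x^j(dB)_{ji}(tx)$.

Under the inversion $\tilde x=x/|x|^2$, $u=|\tilde x|^2\tilde u$, equation~\eqref{eq:L} keeps its form, with potential $|x|^4U$. This potential is smooth at $\tilde x=0$, where it equals $a_0^2$. Let $\Lambda=1-2\tilde x\cdot F+|\tilde x|^2|F|^2$. Using $\oint d\xi\,\partial_\xi\log\Lambda=0$, one finds
\begin{equation}
A=\int\frac{d\xi}{2\pi}\,\frac{F'\cdot d\tilde x-2(F\cdot F')\,\tilde x\cdot d\tilde x}{\Lambda}\,,
\end{equation}
which is smooth and has $\tilde x\cdot A=O(|\tilde x|^3)$. The relation $dB=*_4dA$ is conformally invariant up to orientation, so $B$ is smooth in radial gauge.

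Infinity is thus an ordinary point of an elliptic equation. A solution in $\cH$ has smooth $\tilde u$, which gives $u_n\simeq\beta_n/|x|^2$. A solution tending to $1$ is a fundamental solution, with Hadamard expansion $\tilde u=h_0/|\tilde x|^2+h_1\log|\tilde x|^2+\text{smooth}$. Here $h_0=1+O(|\tilde x|^3)$ is the radial Wilson line and $h_1(0)=-\lambda a_0^2/4$. This is~\eqref{eq:resp}.

\section{Waves trapped at the supertube}
\label{app:ess}

We prove that the essential spectrum of $S$ lies in the set $\mathcal E_l$ of~\eqref{eq:ess}.

\paragraph{The model problem.} Keep only the leading terms of~\eqref{eq:near}, on $S^1\times\mathbb R^3$, and call the resulting forms $K_0$ and $S_0$. Decompose in momenta $e^{i\varkappa s}$ and in monopole harmonics. The latter have angular eigenvalues $j(j+1)-l^2/4$, with $2j=|l|,|l|+2,\dots$ The term $l^2U$ cancels the shift $-l^2/4$, as in the Kepler problem of~\cite{Zw,MC}. In each sector
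\begin{equation}
K_0=\int\rho^2d\rho\,\Big[|\partial_\rho u|^2+\Big(\frac{j(j+1)}{\rho^2}+\varkappa^2\Big)|u|^2\Big]\,,\qquad
S_0=-\varkappa\int\rho^2d\rho\,\frac{|u|^2}\rho\,.
\end{equation}
For $\varkappa=0$ we have $S_0=0$. For $\varkappa\neq0$, $S_0$ is compact relative to $K_0$, and $K_0=\omega S_0$ is the hydrogen problem with potential $\omega\varkappa/\rho$ and energy $-\varkappa^2$. The Balmer formula gives $|\omega|=2(j+1+n_r)$ with $n_r=0,1,\dots$, independently of $|\varkappa|$. The spectrum of $S_0$ is therefore contained in the closed set $\mathcal E_l$. For real $t$ at distance $\delta>0$ from $\mathcal E_l$,
\begin{equation}\label{eq:coerc}
\|(S_0-t)u\|_0\ge\delta\,\|u\|_0\,,
\end{equation}
where $\|\cdot\|_0$ is the norm defined by $K_0$.

\paragraph{Comparison.} By~\eqref{eq:near} and the Hardy inequality in $\mathbb R^3$, sections supported in $\rho<\epsilon$ satisfy
\begin{equation}\label{eq:comp}
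|(K-K_0)(v,u)|+|(S-S_0)(v,u)|\le C\sqrt\epsilon\,\|v\|_0\|u\|_0\,.
\end{equation}
Suppose that some $t\notin\mathcal E_l$ lies in the essential spectrum of $S$. Then there are unit vectors $v_n\in\cH$ that tend weakly to zero and satisfy $(S-t)v_n\to0$. By Rellich's theorem, $v_n\to0$ in $L^2$ on compact subsets of $\mathbb R^4\setminus\Gamma$.

Let $\vartheta$ equal $1$ for $\rho<\epsilon/4$ and $0$ for $\rho>\epsilon/2$. Moving $\vartheta$ from one argument of the form $S-tK$ to the other produces terms supported where $\nabla\vartheta\neq0$. After an integration by parts they contain no derivative of $v_n$, so they tend to zero. Hence $(S-t)\vartheta v_n\to0$ and $(S-t)v_n'\to0$, where $v_n'=(1-\vartheta)v_n$.

On the support of $v'_n$ the field $A$ is bounded and decays like $|x|^{-3}$. Therefore $|S(v'_n,v'_n)|\le2\|v'_n\|\,\|Av'_n\|_{L^2}\to0$. Since $t\neq0$, this forces $v'_n\to0$, and so $\|\vartheta v_n\|\to1$.

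Finally, let $\tilde\vartheta$ equal $1$ for $\rho<\epsilon/2$ and $0$ for $\rho>\epsilon$, with $|\nabla\tilde\vartheta|\le C/\rho$. By the Hardy inequality, multiplication by $\tilde\vartheta$ is bounded in $\|\cdot\|_0$, uniformly in $\epsilon$. For any section $v$ of the model, $(S_0-tK_0)(v,\vartheta v_n)=(S_0-tK_0)(\tilde\vartheta v,\vartheta v_n)$, and~\eqref{eq:comp} applies to the right hand side. It gives
\begin{equation}
\limsup_{n\to\infty}\|(S_0-t)\vartheta v_n\|_0\le C'\sqrt\epsilon\,,\qquad\liminf_{n\to\infty}\|\vartheta v_n\|_0\ge1-C'\sqrt\epsilon\,,
\end{equation}
with $C'$ independent of $\epsilon$. For small $\epsilon$ this contradicts~\eqref{eq:coerc}, which proves the claim.

\end{document}
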